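\documentclass[a4paper,reqno,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Triangles in randomly perturbed graphs via spread matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ottcher, Parczyk, Sgueglia, and Skokan proved that, for $p\ge C\log n/n$, the union of an $n$-vertex graph $G$ with $G(n,p)$ asymptotically almost surely has $\min\{\delta(G),\lfloor n/3\rfloor\}$ vertex-disjoint triangles. We give a short, self-contained proof of this theorem. It does not use the regularity lemma or a stability analysis, it treats all graphs $G$ in the same way, and it gives $C=4000$. The main step is to construct an $O(1/n)$-spread random matching in $G$ using augmenting paths of length at most three.
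\end{abstract}

\maketitle

\section{Introduction and main result}

Finding many vertex-disjoint triangles is a classical problem both for dense graphs and for random graphs. A \emph{triangle factor} of an $n$-vertex graph consists of $\lfloor n/3\rfloor$ such triangles. Corr\'adi and Hajnal~\cite{CH} showed that minimum degree $2n/3$ forces a triangle factor, and Johansson, Kahn, and Vu~\cite{JKV} showed that in the binomial random graph $G(n,p)$ the threshold for one is $n^{-2/3}\log^{1/3}n$.

The \emph{randomly perturbed graph} $G\cup G(n,p)$ of Bohman, Frieze, and Martin~\cite{BFM} lies between these two settings. Here $G$ is a fixed graph on the vertex set of $G(n,p)$. Suppose that $\delta(G)\ge\alpha n$. Then a triangle factor exists asymptotically almost surely (a.a.s.) if $\alpha>0$ and $p\ge C(\alpha)n^{-2/3}$, by a theorem of Balogh, Treglown, and Wagner~\cite{BTW}. Han, Morris, and Treglown~\cite{HMT} showed that $p\ge C(\alpha)/n$ is enough when $\alpha>1/3$. The value $\alpha=1/3$ was settled by the following theorem, which applies to every minimum degree.

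\begin{theorem}[B\"ottcher, Parczyk, Sgueglia, and Skokan~\cite{BPSS}]\label{thm:main}
There is a constant $C>0$ with the following property. If $G$ is a graph on $n$ vertices and $p\ge C\log n/n$, then a.a.s.\ $G\cup G(n,p)$ has $\min\{\delta(G),\lfloor n/3\rfloor\}$ vertex-disjoint triangles.
\end{theorem}

The graph $K_{n/3,2n/3}$ shows that the order of magnitude of $p$ cannot be reduced~\cite{BPSS}.

The proof in~\cite{BPSS} rests on three separate theorems: one for small minimum degree, which is split further into three ranges, one for graphs close to a complete bipartite graph, and one for all other graphs. It uses the regularity lemma, a stability analysis of the reduced graph, and embedding lemmas for super-regular pairs. Antoniuk, Kam\v{c}ev, and Reiher~\cite{AKR} extended the factor case to larger cliques, and completed this work with Tukara~\cite{AKRT}. Their arguments use spread measures inside a regular partition. Nenadov and Pham~\cite{NP} also applied spread measures to perturbed graphs, by way of a blow-up lemma.

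Our main result is a short proof of Theorem~\ref{thm:main} from first principles. For large $n$ it gives $C=4000$ and failure probability at most $1/\log_2 n$, for every $G$.

Most of the triangles found in~\cite{BPSS} have two edges in $G$ and one random edge. We reverse this and use only triangles with \emph{one} edge in $G$ and \emph{two} random edges, which in~\cite{BPSS} serve just for small adjustments. The third vertex of such a triangle is not constrained by $G$. So we only need a matching from $G$, and this matching leaves at least a third of the vertices uncovered, even when the triangles cover them all. With that much room, a simple algorithm finds a matching that is sufficiently random.

\subsection*{Organisation}
In Section~\ref{sec:main} we state our Matching Theorem and derive Theorem~\ref{thm:main} from it and the well-known Spread Lemma. Section~\ref{sec:tools} provides an estimate for random processes. The proof of the Matching Theorem is outlined in Section~\ref{sec:overview} and carried out in Section~\ref{sec:matching}. Section~\ref{sec:concluding} contains remarks that are not needed for Theorem~\ref{thm:main}. The Spread Lemma is proved in Appendix~\ref{sec:appendix}, so no result is taken on trust.

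\subsection*{Notation}
We write $\deg(v,U)$ for the number of neighbours of $v$ in the set $U$, always in the graph $G$. A matching $M$ is a set of edges, and it \emph{covers} the vertices in $V(M)$. For a finite set $X$, the random subset $X_p$ contains each element independently with probability $p$. Logarithms without a base are natural.

\section{Spread matchings and proof of the main result}\label{sec:main}

The following notion is due to Talagrand~\cite{Tal}.

\begin{definition}[$q$-spread]
Let $q>0$. A random subset $S$ of a finite set $X$ is \emph{$q$-spread} if $\PP[F\subseteq S]\le q^{|F|}$ for every $F\subseteq X$.
\end{definition}

The next theorem is the only place where we use the minimum degree.

\begin{theorem}[Matching Theorem]\label{thm:matching}
Let $n\ge 228$ and $0\le m\le n/3$ be integers, and let $G$ be an $n$-vertex graph with $\delta(G)\ge m$. Then there is a $(100/n)$-spread random matching in $G$ that always has exactly $m$ edges.
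\end{theorem}

To pass to $G(n,p)$ we use a form of the theorem of Frankston, Kahn, Narayanan, and Park~\cite{FKNP}, which builds on work of Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ}.

\begin{lemma}[Spread Lemma]\label{lem:spread}
Let $k\ge1$ be an integer and let $\cH$ be a family of subsets of a finite set $X$, each with fewer than $2^k$ elements. Suppose that some random member $S$ of $\cH$ is $q$-spread. If $24kq\le p\le 1$, then $X_p$ contains a member of $\cH$ with probability at least $1-1/k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be large, $m=\min\{\delta(G),\lfloor n/3\rfloor\}$, and $q=100/n$. Let $M$ be the random matching given by Theorem~\ref{thm:matching}. It leaves $N=n-2m\ge n/3\ge m$ vertices uncovered. Given $M$, choose a uniformly random injection $z$ from $M$ to the uncovered vertices, and let $S$ consist of the $2m$ pairs that join $z(xy)$ to $x$ and to $y$, for $xy\in M$. Then $G\cup S$ always has $m$ vertex-disjoint triangles.

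We show that $S$ is $q$-spread. Note first that a uniformly random injection into an $N$-element set takes $r$ prescribed values at $r$ given points with probability at most
\begin{equation}\label{eq:injection}
\frac{1}{N(N-1)\cdots(N-r+1)}\le (N!)^{-r/N}\le\Big(\frac eN\Big)^r\le q^r.
\end{equation}

Fix a set $F$ of pairs with $\PP[F\subseteq S]>0$. The components of $F$ are, say, $a$ single edges and $b$ paths with two edges, so $|F|=a+2b$. If $F\subseteq S$, then the ends of each of these $b$ paths form an edge of $M$. This has probability at most $q^b$.

Now condition on a value of $M$ for which $F\subseteq S$ is possible. Each component of $F$ consists of one uncovered vertex and one or both ends of an edge of $M$, so it prescribes the value of $z$ on that edge. Different components prescribe different values, and hence concern different edges. By~\eqref{eq:injection}, the conditional probability of $F\subseteq S$ is at most $q^{a+b}$. Thus $\PP[F\subseteq S]\le q^{b}q^{a+b}=q^{|F|}$.

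Apply Lemma~\ref{lem:spread} with $X$ the set of all pairs of vertices, $\cH$ the family of possible values of $S$, and $k=\lceil\log_2n\rceil$. We have $|S|=2m<2^k$ and $24kq\le4000\log n/n$. So for $p\ge4000\log n/n$ the graph $G(n,p)$ contains a member of $\cH$ with probability at least $1-1/k$, and then $G\cup G(n,p)$ has $m$ vertex-disjoint triangles.
\end{proof}

\section{Tools}\label{sec:tools}

We need one routine estimate. Consider a process that makes a bounded number of random \emph{draws} from a finite set $X$. The outcomes so far determine whether there is another draw and, if so, its distribution $\mu$. We say that this draw \emph{charges} $\mu(x)$ to each $x\in X$, whether or not $x$ is the outcome.

\begin{lemma}[Charging Lemma]\label{lem:charge}
If in every run of the process each element is charged at most $q$ in total, then the set $D$ of drawn elements is $q$-spread.
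\end{lemma}

\begin{proof}
We prove more generally that if each $x$ is always charged at most $c(x)$ in total, then $\PP[F\subseteq D]\le\prod_{x\in F}c(x)$ for all $F\subseteq X$. We use induction on the maximum number of draws. The case of no draws is trivial.

Let $\mu$ be the distribution of the first draw and put $c'=c-\mu\ge0$. After any first outcome $x$, the rest of the process satisfies the hypothesis with $c'$, and $F\subseteq D$ requires it to draw all of $F\setminus\{x\}$. Hence
\[
\PP[F\subseteq D]\le\prod_{y\in F}c'(y)+\sum_{x\in F}\mu(x)\prod_{y\in F\setminus\{x\}}c'(y)\le\prod_{y\in F}\big(c'(y)+\mu(y)\big)=\prod_{y\in F}c(y).\qedhere
\]
\end{proof}

\section{Proof overview}\label{sec:overview}

We obtain a spread distribution from a randomised algorithm. This approach was used by Pham, Sah, Sawhney, and Simkin~\cite{PSSS} and by Kelly, M\"uyesser, and Pokrovskiy~\cite{KMP} for perfect matchings and other spanning structures in dense graphs and hypergraphs. Our algorithm randomises the textbook proof that every $n$-vertex graph $G$ has a matching of size $\min\{\delta(G),\lfloor n/2\rfloor\}$, which augments along paths of length one or three. By Lemma~\ref{lem:charge}, we may charge each edge $O(1/n)$ in total.

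Two kinds of draw fit this budget. First, a vertex with $\Omega(n)$ uncovered neighbours may be matched to a random one of them, provided that this happens to it only $O(1)$ times. We augment by such draws alone for as long as we can. Second, if $j$ edges are then still missing, we may make $j$ uniform draws, each from a set of $\Omega(jn)$ edges. A double count shows that this many edges can start an augmentation.

\section{Proof of the Matching Theorem}\label{sec:matching}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Put $d=n/12$. We start with $M=\emptyset$ and proceed in steps. Each step increases $|M|$ by one, and every vertex covered before the step is covered after it. We stop as soon as $|M|=m$, in whichever phase this happens. All choices that are not declared random are made by a fixed rule.

Let $U$ be the set of vertices that have not been covered at any time so far. Between steps we have $U=V(G)\setminus V(M)$. The set $U$ only shrinks, and always $|U|\ge n-2m\ge4d$. Call a vertex $v$, covered or not, \emph{heavy} if currently $\deg(v,U)>d$, and \emph{light} otherwise. A light vertex stays light. To \emph{serve} $v$ means to draw a uniformly random edge of $G$ from $v$ to $U$ and add it to $M$.

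\smallskip
\textbf{Phase 1.} While $U$ contains a heavy vertex, serve one such vertex.

\smallskip
\textbf{Phase 2.} While $M$ contains an edge with two heavy ends, delete one such edge from $M$ and serve its two ends, one after the other.

\smallskip
Suppose that we have not yet stopped. Let $M_0$ be the current matching and put $j=m-|M_0|\ge1$. From now on,
\begin{equation}\label{eq:light}
\text{all vertices outside $V(M_0)$ are light, and every edge of $M_0$ has a light end.}
\end{equation}
Call a vertex $v$ \emph{available} if $v\in U$, or if $vw\in M\cap M_0$ for some heavy vertex $w$.

\smallskip
\textbf{Phase 3.} Repeat the following step $j$ times. Among the edges $uv$ of $G$ with $u\in U$ and $v$ available, draw one uniformly at random and add it to $M$. If $v$ was already covered, by the edge $vw$, then delete $vw$ from $M$ and serve $w$.

\begin{claim}\label{claim:count}
At the start of each step of Phase~3 there are at least $jd/2$ edges to draw from.
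\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:count}]
The minimum degree condition gives
\[
\sum_{v\in V(G)}\deg(v,U)=\sum_{u\in U}\deg(u)\ge m|U|.
\]
Using~\eqref{eq:light}, we bound what the unavailable vertices contribute to the left-hand side. All of these vertices are covered.
\begin{itemize}
\item An edge of $M_0\cap M$ either has two light ends, or has a heavy end, in which case its other end is available. So its unavailable ends contribute at most $\max\{2d,|U|\}=|U|$.
\item The two ends of an edge of $M_0\setminus M$ contribute at most $|U|+d$.
\item A covered vertex outside $V(M_0)$ contributes at most $d$.
\end{itemize}
Each earlier step of Phase~3 deleted at most one edge and covered two new vertices. So the unavailable vertices contribute at most $|M_0||U|+3jd$, and
\[
\sum_{v\text{ available}}\deg(v,U)\ge(m-|M_0|)|U|-3jd=j(|U|-3d)\ge jd.
\]
This sum counts only edges that we may draw, each at most twice.
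\end{proof}

Whenever a vertex is served, it was heavy at the start of the step, and at most one vertex has left $U$ since then. So there are more than $d-1$ edges to draw from. Together with Claim~\ref{claim:count}, this shows that every step can be carried out, and we end with a matching of size $m$.

It remains to add up the charges to a fixed edge of $G$. A vertex is served at most once in each phase: in Phase~1 it leaves $U$, in Phase~2 its new partner is light, and in Phase~3 its new edge is not in $M_0$. Serving a vertex charges only the edges at that vertex, each by less than $1/(d-1)$. So our edge is charged at most $6/(d-1)$ in this way. There are at most $j$ other draws, all in Phase~3, and by Claim~\ref{claim:count} each charges it at most $2/(jd)$. As $n\ge228$, the total is at most
\[
\frac{6}{d-1}+\frac2d=\frac{72}{n-12}+\frac{24}{n}\le\frac{100}{n}.
\]
By Lemma~\ref{lem:charge}, the set of all drawn edges is $(100/n)$-spread. The final matching is a subset of it, and is therefore $(100/n)$-spread as well.
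\end{proof}

\section{Concluding remarks and open problems}\label{sec:concluding}

\subsection{Longer cycles}
In~\cite{BPSScycles}, Theorem~\ref{thm:main} was extended to cycles of any fixed length, with $C$ depending on the length. Our argument allows arbitrary lengths, which may differ from each other and depend on $n$.

\begin{theorem}
There is an absolute constant $C>0$ with the following property. Let $\ell_1,\dots,\ell_m\ge3$ be integers with sum at most $n$, let $G$ be an $n$-vertex graph with $\delta(G)\ge m$, and let $p\ge C\log n/n$. Then a.a.s.\ $G\cup G(n,p)$ has vertex-disjoint cycles of lengths $\ell_1,\dots,\ell_m$.
\end{theorem}

\begin{proof}
Since $m\le n/3$, we can take $M$, $N$, and $q$ as in Section~\ref{sec:main}. Number the edges of $M$ by a fixed rule. Join the ends of the $i$th edge by a path with $\ell_i-2$ inner vertices, where the inner positions of all paths are filled by a uniformly random injection into the uncovered vertices. Let $S$ be the edge set of these paths. As $|S|<n$, by Lemma~\ref{lem:spread} it suffices to show that $S$ is $7q$-spread.

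Let $F$ be the edge set of $t\le|F|$ vertex-disjoint paths, and condition on a value of $M$ for which $F\subseteq S$ is possible. Suppose that $a$ of the paths contain no covered vertex and $b$ of them contain two. Then $F$ has $|F|+a-b$ uncovered vertices. If $F\subseteq S$, their positions are determined, apart from at most $2N$ choices for each of the $a$ paths. By~\eqref{eq:injection}, the conditional probability of $F\subseteq S$ is at most
\[
(2N)^a(e/N)^{|F|+a-b}\le(2e)^{t-b}q^{|F|-b}.
\]
The ends of each of the $b$ paths form an edge of $M$, and for $b$ given paths this has probability at most $q^b$. Hence $\PP[F\subseteq S]\le\sum_b\binom tb(2e)^{t-b}q^{|F|}\le(7q)^{|F|}$.
\end{proof}

\subsection{Smaller probabilities}
Besides Theorem~\ref{thm:main}, the paper~\cite{BPSS} proves a stability theorem: $p\ge C/n$ suffices if $G$ has linear minimum degree and is far from the extremal complete bipartite graph. We do not recover that result, because Lemma~\ref{lem:spread} always costs a logarithmic factor. We have also made no attempt to optimise our constant.

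\begin{problem}
Find the infimum of the constants $C$ for which Theorem~\ref{thm:main} holds.
\end{problem}

\appendix

\section{Proof of Lemma~\ref{lem:spread}}\label{sec:appendix}

The argument below is not new. It is the minimal fragment argument of Park and Pham~\cite{PP}, applied to a spread set and arranged much as in~\cite{Bell,PV}. Each round halves the number of elements that may still be missing.

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
For $0\le i<k$ put $p_i=8q(1+k2^{-i})$ and let $W_i$ be distributed as $X_{p_i}$, with $S,W_0,\dots,W_{k-1}$ independent. As $\sum_ip_i\le24kq\le p$, it suffices to find a member of $\cH$ inside $\bigcup_iW_i$. Put $\cH_k=\cH$ and, for $i=k-1,\dots,0$,
\[
\cH_i=\{B\setminus W_i : B\in\cH_{i+1},\ |B\setminus W_i|<2^i\}.
\]
If $\cH_0$ has a member, then this member is the empty set, and so $\bigcup_iW_i$ contains a member of $\cH$.

Put $S_k=S$ and perform rounds $i=k-1,\dots,0$. In round $i$, given $S_{i+1}\in\cH_{i+1}$, choose by a fixed rule an inclusion-minimal set $S_i\subseteq S_{i+1}$ such that $W_i\cup S_i$ contains a member of $\cH_{i+1}$. Such a set exists, because $S_{i+1}$ has this property. By minimality,
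\begin{equation}\label{eq:fragment}
B\setminus W_i=S_i\quad\text{for every $B\in\cH_{i+1}$ with $B\subseteq W_i\cup S_i$.}
\end{equation}
If $|S_i|<2^i$, then $S_i\in\cH_i$ and we continue. Otherwise round $i$ \emph{fails} and we stop. If no round fails, then $S_0\in\cH_0$ and we are done.

We bound the probability that round $i$ is reached and fails. Condition on $W_{k-1},\dots,W_{i+1}$ and on nothing else. This fixes $\cH_{i+1}$ and does not change the joint distribution of $S$ and $W_i$. For every $Z\subseteq X$ that contains a member of $\cH_{i+1}$, fix one such member $B(Z)$. If round $i$ fails, then by~\eqref{eq:fragment} the sets $Z=W_i\cup S_i$ and $T=S_i$ satisfy
\[
T\subseteq B(Z),\qquad |T|\ge2^i,\qquad W_i=Z\setminus T,\qquad T\subseteq S.
\]
For fixed $Z$ and $T$ satisfying the first two conditions, the last two hold with probability at most
\[
\PP[W_i=Z\setminus T]\,q^{|T|}\le\PP[W_i=Z]\,(q/p_i)^{|T|}\le\PP[W_i=Z]\,(q/p_i)^{2^i}.
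\]
Given $Z$, there are at most $2^{|B(Z)|}\le4^{2^i}$ choices for $T$. Summing over $T$ and $Z$, we find that round $i$ fails with probability at most
\[
(4q/p_i)^{2^i}=2^{-2^i}(1+k2^{-i})^{-2^i}\le2^{-i-1}/k,
\]
where we used $2^i\ge i+1$ and Bernoulli's inequality. The sum of these bounds over $i$ is less than $1/k$.
\end{proof}

\end{document}
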